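# Loopless Generation of Bit Patterns under Monotone Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let each of $n$ bits be bounded above by an arbitrary monotone function of the bits that precede it. We show that all solutions can be listed with at most two bit changes, and a bounded number of function evaluations and other operations, between one solution and the next. The order ideals of a poset are the special case in which every function is a conjunction. We also determine what happens for arbitrary antimatroids, where the constraints may be circular: $\Theta(\log n)$ membership tests per solution are necessary and sufficient. The logarithm disappears again, with the help of randomization, if the antimatroid is defined by clauses of bounded length. In particular, the convex subsets of a finite point set in any fixed dimension can be generated with constant delay.

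&nbsp;

A program that runs through all solutions of a system of constraints ought to spend its time on solutions, and not on rejected candidates. How far can the constraints be generalized before this becomes impossible?

The best-studied constraints are inequalities $a_i\le a_j$ between bits. When their digraph is acyclic, the solutions are the ideals of a poset. Koda and Ruskey [10] found a *loopless* algorithm for forest posets, meaning one that takes bounded time between outputs. Habib, Nourine, and Steiner [8] did the same for interval orders. Knuth and Ruskey [9] used coroutines to handle every orientation of a forest, and they asked whether constant amortized time is possible for all acyclic digraphs. The record was then Squire's $O(\log n)$ per ideal [12]. Brenner and Fink [4] have recently answered that question affirmatively, with an order in which at most three bits change per step.

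There is, however, a much larger world to which the Gray codes for ideals belong. Identify a pattern $a_1\ldots a_n$ with the set $\{j: a_j=1\}\subseteq[n]=\{1,\ldots,n\}$. A collection of "feasible" sets is an *antimatroid* if it contains $\emptyset$, if it is closed under union, and if every nonempty feasible set has an element whose removal leaves a feasible set. Pruesse and Ruskey [11] proved in 1993 that every antimatroid can be listed with at most two changes per step. Straightforward backtracking spends up to $n$ feasibility tests on each set, and our purpose is to find out how much of that work is really needed.

For example, the constraints
$$a_3\le a_1\vee a_2,\qquad a_4\le a_1\wedge a_2\wedge a_3$$
define an antimatroid that does not come from a poset. Its eight patterns are
$$0000,\ 1000,\ 1010,\ 1110,\ 1111,\ 1100,\ 0110,\ 0100.$$
Five have even weight and only three have odd weight, so two-bit changes cannot be avoided.

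We use a random-access machine with words of logarithmic length. A black box reads its argument from an array, and a call to it counts as one step. Let us say that an antimatroid is *generated with delay $D$* if, after polynomial initialization time and in polynomial space, every pattern appears exactly once in an output array, cyclically consecutive patterns differ in at most two bits, and at most $D$ steps separate each pattern from the next.

**Theorem A.** *Let $f_1,\ldots,f_n$ be monotone Boolean functions, given as black boxes. The solutions of*
$$a_j\le f_j(a_1,\ldots,a_{j-1}),\qquad 1\le j\le n,\tag{1}$$
*can be generated deterministically with delay $O(1)$.*

**Theorem B.** *Every antimatroid given by a black-box membership test can be generated deterministically with delay $O(\log n)$. Conversely, for every $g\ge1$ and infinitely many $n$, there is a class of antimatroids on $[n]$, each with the same number $N>n^g$ of feasible sets, for which every algorithm needs more than $\frac1{30}N\lg n$ tests in the worst case. The lower bound holds for any order of output, any amount of memory, and randomized algorithms that are correct with probability at least $\frac12$.*

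A *clause* is a constraint $a_z\le\bigvee_{b\in C}a_b$, with *head* $z$ and *body* $C\not\ni z$. Its *width* is $|C|$. Complementing the bits turns it into a definite Horn clause. The next theorem involves no black boxes.

**Theorem C.** *Suppose that the solutions of $s$ given clauses of width at most $k$, where $k\ge1$, form an antimatroid.*

(i) *If the clauses are acyclic, in the sense that the variables can be numbered with every body preceding its head, the solutions can be generated deterministically with delay $O(\min(k,\log(n+s)))$.*

(ii) *For each fixed $k$, whether or not the clauses are acyclic, the solutions can be generated by a randomized algorithm whose output is always correct and which, with probability at least $1-2^{-n}$, has delay $O(1)$ throughout the entire run.*

Posets are the case $k=1$ of part (i). If $a_z=1$ means that $z$ is absent, the case $k=2$ includes the subsemilattices of a semilattice, the transitive subrelations of a strict partial order, and the numerical semigroups that contain all integers greater than $n$.

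Part (ii), with $k=d+1$, includes the subsets of $n$ points in $\mathbf Q^d$ that contain every given point of their convex hull [7]. With $k=2$ it includes the convex vertex sets of an acyclic digraph, which Balister et al. [3] list in time proportional to the sum of their sizes.

Sections 1 and 2 reduce the Gray code problem to the construction of a certain tree. Sections 3 and 4 construct that tree in the acyclic case. Section 5 constructs it in general, Section 6 proves the lower bound, and Section 7 evades the lower bound when clauses are short. Finally, Section 8 uses a pair of coroutines to make all of these methods run with bounded delay in polynomial space.

### 1. Family trees.

We write $X+z$ for $X\cup\{z\}$. If $X$ is feasible, let $U(X)$ be the set of all $z\notin X$ such that $X+z$ is feasible. Given a feasible set $A$ and a set $Y\subseteq U(A)$, the *family* $F(A,Y)$ consists of the feasible sets that contain $A$ and avoid $Y$. For a member $X$ of $H=F(A,Y)$, put $U_H(X)=U(X)\setminus Y$. Three standard facts will be used constantly.

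**(F1)** If $X,X'\in H$ and $X'\not\subseteq X$, then $X'\setminus X$ meets $U_H(X)$.

**(F2)** If $X\in H$ and $S\subseteq U_H(X)$, then $X\cup S\in H$. Hence $|U_H(X)|\le\lg|H|$, and $U_H(X)-z\subseteq U_H(X+z)$ for $z\in U_H(X)$.

**(F3)** Different members $X$ of $H$ have different sets $U_H(X)$.

For (F1), build $X'$ from $\emptyset$ through feasible sets, one element at a time, and let $z$ be the first element that is not in $X$. Then $X+z$ is a union of two feasible sets. Fact (F2) is closure under union. And (F3) holds because, by (F1), $X$ is the largest member of $H$ disjoint from $U_H(X)$.

A *family tree* for $F(A,Y)$ has a root $(A,Y)$, which represents the set $A$. Arrange the elements of $U(A)\setminus Y$ in any order $z_1,\ldots,z_r$. The root then has $r$ children, *labeled* $z_1,\ldots,z_r$, and the $i$th child is the root of a family tree for
$$F\bigl(A+z_i,\;Y\cup\{z_1,\ldots,z_{i-1}\}\bigr).$$
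By (F1), these $r$ families partition $F(A,Y)\setminus\{A\}$. Thus every member is represented exactly once. The *standard tree* is the family tree for $F(\emptyset,\emptyset)$ in which siblings always have increasing labels. In our example it is

```
∅ ─┬─ 1 ─┬─ 12 ── 123 ── 1234
   │     └─ 13
   └─ 2 ─── 23
```

The eldest child always has the largest family, because $X\mapsto X+z_1$ embeds the family of any other child in it. This embedding, which also underlies the construction of Pruesse and Ruskey [11], is the source of all the savings below.

### 2. Two bits at a time.

We need a version of the Pruesse–Ruskey theorem that works with whatever family tree we happen to have. Let $v$ be a node that represents $A$, with children $v_1,\ldots,v_r$ labeled $z_1,\ldots,z_r$. We claim that for each $d$ with $1\le d\le r$ there is a list $L(v,z_d)$ of the family of $v$ that starts at $A$, ends at $A+z_d$, and changes at most two bits per step.

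If $i<r$, node $v_i$ has a child labeled $z_r$, by (F2). By induction we therefore have a list $L_i=L(v_i,z_r)$, running from its *low end* $A+z_i$ to its *high end* $A+z_i+z_r$. Let $R$ be the reverse of $L(v_r,w)$, where $w$ labels any child of $v_r$. If $v_r$ is a leaf, let $R$ consist of $A+z_r$ alone. In either case $R$ ends at $A+z_r$.

Any two low ends are at distance 2, and so are any two high ends. All of these ends are within distance 2 of both $A$ and $A+z_r$. The first set of $R$ is within distance 2 of $A$ and of every high end. Hence the following rules prove the claim.

- If $d=r$, list $A$, then $L_1,\ldots,L_{r-1}$, then $R$. Traverse the lists $L_i$ in alternating directions, with the last one forward.
- If $d<r$, list $A$, then $R$, then the $L_i$ with $i\ne d$, then $L_d$. Traverse the lists $L_i$ in alternating directions, with $L_d$ backward.

The resulting list is cyclic, since its last set differs from its first in one bit. The eight patterns in the introduction were listed by these rules, with $d=2$ at the root.

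Notice that we are simply traversing the tree, taking the children in a suitable order and visiting each node either before or after all of its descendants. The work at a node is $O(1+r)$. Each move along an edge complements one bit, so we can keep a doubly linked list of the bits that have changed since the last visit, cancelling any bit that changes twice. At each visit this list has at most two entries. Thus *a family tree yields a Gray code in time proportional to its size.*

It remains to obtain the trees. A *builder* is a procedure that takes a node $(A,Y)$ of the standard tree and constructs some family tree for $F(A,Y)$. We shall always write $M=|F(A,Y)|$. Section 8 will prove that only families of polynomial size matter:

**Pipe Lemma.** *Let $c\ge1$ and $p\ge n^2$ be polynomially bounded in the input size, let $n$ feasibility tests take $O(p)$ steps, and put $B=n^2p$. If a deterministic builder takes at most $c(M+p)$ steps whenever $M\le B$, the antimatroid can be generated with delay $O(c)$. If the builder is randomized, never errs, and meets this bound in expectation, the same delay holds throughout the run with probability at least $1-2^{-n}$.*

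Our builders will use directly addressed tables of polynomial size. These tables are cleared once, during initialization, and each use of a builder is followed by undoing its writes.

### 3. The acyclic case.

The solutions of (1) are closed under union because the $f_j$ are monotone, and every initial segment $X\cap[j]$ of a solution is a solution. So they form an antimatroid. (Such antimatroids are called supersolvable [2].) If $z>\max X$, where $\max\emptyset=0$, a feasible set $X$ extends to $X+z$ if and only if $f_z(X)=1$. It follows by induction that the family of the standard node for $A$ consists of the feasible sets that have $A$ as an initial segment.

We represent a forest by *child* and *sib* links, which point to the eldest child and the next sibling. The null link is $\Lambda$. In the following procedure $X$ is a global bit array, and $q$ points to a "guide" forest that suggests which elements to try.

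```
pointer procedure grow(q);
  begin
  while q ≠ Λ and f[label(q)](X) = 0 do q := sib(q);
  if q = Λ then return Λ;
  z := label(q);  u := a new node labeled z;
  X := X + z;  child(u) := grow(child(q));      comment first call;
  X := X − z;  sib(u) := grow(child(u));        comment second call;
  return u
  end.
```

The point is the argument of the second call. Having found everything that can be done with $z$, we use the answer as a guide to what can be done without $z$.

For $t\ge\max X$, call a nonempty set $S$ an *extension of $X$ beyond $t$* if $\min S>t$ and $X\cup S$ is feasible. Labels in our forests increase along both kinds of link. A forest *spells* $S$ if $S$ is the set of labels on a downward path that starts at one of its roots.

We claim that if all labels of the guide exceed $t$, and if the guide spells every extension of $X$ beyond $t$, then *grow* returns a forest that spells precisely those extensions. The proof is by downward induction on $t$. The **while** loop finds the least $z>t$ such that $X+z$ is feasible; if there is none, there are no extensions. The extensions with least element $z$ are then handled by the first call. All the others are extensions of $X$ beyond $z$. By closure under union they are also extensions of $X+z$ beyond $z$, so they are spelled by $\mathit{child}(u)$, and the second call handles them.

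To build the tree below $A$, we set $X=A$ and start with a guide that spells every nonempty set of elements greater than $\max A$. This guide needs at most $n$ nodes, since both links of node $j$ can point to node $j+1$.

Now we show that *at most $6M+n$ function values are computed.* Exactly $M-1$ of them are 1, so we must count the failures.

Group the calls into *walks*. A walk begins with the original call or with a second call, and it continues through the chain of first calls that follows. Thus each new node is created by one walk and *launches* another. The original walk fails at most $n$ times.

Consider any walk. Suppose it starts with the set $X_0$ and threshold $t$, and creates nodes $u_1,\ldots,u_m$ with labels $x_1<\cdots<x_m$. The walk accepts every element that it can. By monotonicity, therefore, every extension of $X_0$ beyond $t$ is contained in $\{x_1,\ldots,x_m\}$.

Let $S_l\subseteq\{x_{l+1},\ldots,x_m\}$ be the set of labels created by the walk that $u_l$ launches. That walk starts from $X_0\cup\{x_1,\ldots,x_{l-1}\}$ with threshold $x_l$. Taking a union with this starting set, and applying the preceding remark, we see that
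$$\text{if an extension of }X_0\text{ beyond }t\text{ omits }x_l,\text{ its elements greater than }x_l\text{ lie in }S_l.\tag{2}$$

The walk launched by $u_i$ is guided by the descendants of $u_i$, and the parent of its current guide node always represents $X+x_i$. So if it fails on an element $z$, the set $X+x_i+z$ is nevertheless feasible. Hence $z=x_j$ for some $j>i$, and each pair $(i,j)$ occurs at most once. If $i<l<j$ and $x_l\notin S_i$, the set $X+x_i+x_j$ omits $x_l$, so (2) gives $x_j\in S_l$. Writing $\sigma_j$ for the number of $l$ with $x_j\in S_l$, we conclude that
$$j-i-1\le|S_i|+\sigma_j .$$

Every failure therefore satisfies $j=i+1$, or $1\le j-i-1\le2|S_i|$, or $1\le j-i-1\le2\sigma_j$. Since $\sum_j\sigma_j=\sum_i|S_i|$, the walks launched by $u_1,\ldots,u_m$ fail at most
$$m+4\sum_i|S_i|$$
times. When we sum over all walks, the terms $m$ add up to $M-1$ and the terms $|S_i|$ add up to at most $M-1$. This proves the bound. (Our example has seven successes and four failures.)

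The running time is thus $O(M+n)$, and the Pipe Lemma gives Theorem A.

### 4. Acyclic clauses.

Suppose now that each $f_z$ is the conjunction of the right sides of the clauses with head $z$. We cannot afford to examine those clauses at every test. Instead we shall read the answer from the part of the tree already built, rather as the Apriori algorithm [1] screens a set by looking at its neighbors.

Say that a clause *blocks* $X$ if its body is disjoint from $X$. Let the builder start from $A$. For each clause with head $z>\max A$ and body $C$ that blocks $A$, compute greedily the largest member $X_C$ of the family that is contained in $[z-1]\setminus C$. Call the pair $(X_C,z)$ *special*. We store the special pairs in a trie, and we keep a pointer into that trie, possibly null, as $X$ grows and shrinks. Special pairs are then recognized in constant time.

When *grow* is about to test $X+z$, let $y_1<\cdots<y_d$ be the labels of the nodes whose second calls are in progress. These are the elements that could have been accepted but were passed over. In other words, they are exactly the $y\in U(X)$ with $\max A<y<z$. By (F2) we have $d\le\lg M$. The test can now be replaced by the following criterion:

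*$X+z$ is feasible if and only if $(X,z)$ is not special and $X+y+z$ is feasible for each of the last $\min(d,k+1)$ elements $y$ of $y_1,\ldots,y_d$.*

Necessity is clear. Conversely, suppose that a clause with head $z$ and body $C$ blocks $X$. If $d>k$, one of the last $k+1$ elements $y$ lies outside $C$, and the clause also blocks $X+y$. If $d\le k$, observe that $X\subseteq X_C$. Either equality holds and the pair is special, or $y=\min(X_C\setminus X)$ is one of $y_1,\ldots,y_d$ and the clause blocks $X+y$.

The set $X+y_i$ is represented in the subtree of the node labeled $y_i$, and that subtree has been completed. So if we hold a pointer to the node for $X+y_i$, we can decide whether $X+y_i+z$ is feasible by one probe into a table indexed by node and child label.

We pass these $\min(d,k+1)$ pointers as parameters. For the first call, each pointer advances to its child labeled $z$. For the second call they stay where they are, $u$ is appended, and the oldest pointer is dropped if necessary. Each test and each call therefore costs $O(1+\min(k,\log M))$ steps. The preparations take $O(p)$ steps with $p=n^2(s+1)^2$, so the Pipe Lemma gives Theorem C(i).

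### 5. The general case.

In an arbitrary antimatroid, an element that has been rejected may become acceptable later in the same walk. The counting argument of Section 3 then breaks down, but the embedding survives.

Given $F(A,Y)$, use at most $n^2$ tests to find a maximal chain of members $A=A_0\subset A_1\subset\cdots\subset A_m$, each obtained by adding one element. By (F1), $F(A_m,Y)=\{A_m\}$. We proceed in *phases* $i=m,\ldots,1$. In phase $i$ we write
$$A_i=A_{i-1}+x,\qquad H=F(A_i,Y),\qquad G=F(A_{i-1},Y+x).$$
The family $H$ is already known. Our task is to find $G$, for then we know the disjoint union $H\cup G=F(A_{i-1},Y)$.

Every $X\in G$ has a *twin* $X+x\in H$, and
$$U_G(X)\subseteq U_H(X+x),\qquad U_{H\cup G}(X)=U_G(X)+x.\tag{3}$$
The members of $H$ have the same sets $U$ in $H\cup G$ as they had in $H$.

Keep a record for each $X\in H$, with an arc to $X+z$ for each $z\in U_H(X)$. Explore $G$ depth first from $A_{i-1}$, holding the current set $X$ in the bit array and keeping a pointer to its twin. By (3) we need to test only the elements of $U_H(X+x)$, and there are at most $\lg M$ of them.

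If $X+z$ is feasible, arc $z$ of the twin leads to the twin of $X+z$. A cross-link stored there, stamped with the phase number, tells us whether $X+z$ has already been given a record. By (F1) the search reaches all of $G$.

At the end we have all the arcs of $F(A,Y)$. We can read off a family tree in $O(1+\log M)$ steps per node, marking the excluded elements in an array. The total time is $O(M\log M+n^2)$. Hence the Pipe Lemma applies with $p=n^2$ and $c=O(\log n)$, proving the first half of Theorem B.

### 6. Hidden chains.

To see that the logarithm is unavoidable, we shall hide many unrelated permutations in one antimatroid. The difficulty is that their unions must also be feasible, and yet those unions must not be too numerous.

Fix $g\ge1$, let $\rho$ be large, and put $m=\rho2^\rho$ and $n=2m$. The first $m$ elements will serve as an address. Call $K\subseteq[m]$ *closed* if it contains every $y\in[m]$ that exceeds at least $g+1$ elements of $K$.

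Closed sets are preserved by intersection, and also by adding the largest missing element. All sets of size at most $g$ are closed. A larger closed set is determined by its $g+1$ smallest elements, so there are $\binom m{g+1}$ of those.

Divide the other $m$ elements into a sequence of $2^\rho$ blocks of size $\rho$. Let $\mathcal W$ be the collection of sets that consist of some complete initial blocks together with a subset of the next block. It is an antimatroid, and $|\mathcal W|\le4^\rho=m^2/\rho^2$. For each $K\subseteq[m]$ of size $g$, choose an arbitrary permutation of each block. These permutations define a maximal chain $\mathcal C_K\subseteq\mathcal W$, with $m+1$ members.

Declare $([m]\setminus K)\cup W$ to be feasible when $K$ is closed and
$$W=\emptyset\ \text{ if }|K|>g;\qquad W\in\mathcal C_K\ \text{ if }|K|=g;\qquad W\in\mathcal W\ \text{ if }|K|<g.$$

The union of the sets described by $(K,W)$ and $(K',W')$ is described by $(K\cap K',W\cup W')$. It is clearly feasible if $|K\cap K'|\ne g$. If $|K\cap K'|=g$, each of $K$ and $K'$ either equals $K\cap K'$ or is accompanied by the empty set, so again the union is feasible. Furthermore, we can reduce any feasible set to $\emptyset$ one element at a time, by first shrinking $W$ and then enlarging $K$. Thus we have an antimatroid.

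Put $D=m\binom mg$. The number of feasible sets is
$$N=\binom m{g+1}+(m+1)\binom mg+|\mathcal W|\sum_{j<g}\binom mj .$$
The first term is at most $D/2$ and the last is $O(D/\rho^2)$. Hence $n^g<D\le N\le2D$ when $\rho$ is large. There are $D/\rho$ independent permutations, so our class contains $\rho!^{D/\rho}\ge(\rho/e)^D$ different antimatroids.

Consider a deterministic algorithm that makes at most $q=\lfloor D\rho/(2e^2)\rfloor$ tests. Ignore repeated tests, and tests whose outcome is the same throughout the class. At most $D$ of the remaining answers are "yes," because each such answer concerns a nonempty member of some $\mathcal C_K$. If we pad the answers with "no" to length $q$, we find that the algorithm has at most
$$\sum_{j\le D}\binom qj\le\Bigl(\frac{eq}D\Bigr)^D\le\Bigl(\frac\rho{2e}\Bigr)^D$$
possible outputs.

It is therefore correct on at most a fraction $2^{-D}$ of the class. Averaging gives the same bound on the success probability of a randomized algorithm, for a random member of the class. Since $D\ge N/2$, $\rho\sim\lg n$, and $4e^2<30$, we have $q\ge\frac1{30}N\lg n$ for large $\rho$. This proves the second half of Theorem B.

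Incidentally, the class has $2^{\Omega(N\log\log n)}$ members. So no black box that answers yes-or-no questions, of any kind, can give constant amortized time for all antimatroids.

### 7. Random halves.

We now prove Theorem C(ii). Constants in this section may depend on $k$. After removing duplicates we have $s=O(n^{k+1})$, and we take $p=n^{2k+3}$.

The candidate lists of Section 5 have length $O(\log n)$, so a subset of such a list fits in $O(1)$ machine words. We shall test all candidates at once, by splitting the clauses into groups and remembering the verdict of each group. This is economical because the sets of a family have few distinct intersections with a small random set.

**Traces.** For a family $H$ and a set $P\subseteq[n]$, let $H|P=\{X\cap P:X\in H\}$. For $W\in H|P$, let $U_{H|P}(W)$ be the set of $z\in P\setminus W$ such that $W+z\in H|P$. We need one more fact.

**(F4)** The map $X\mapsto X\cap P$ is a bijection from $\{X\in H:U_H(X)\subseteq P\}$ onto $H|P$, and $U_{H|P}(X\cap P)=U_H(X)$ for these $X$.

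Indeed, the members with a given trace are closed under union, so one of them is largest. By (F1), $X$ is that largest member if and only if $U_H(X)\subseteq P$. For such an $X$ we clearly have $U_H(X)\subseteq U_{H|P}(X\cap P)$. Conversely, if $X'\cap P=(X\cap P)+z$, then (F1) gives an element of $X'\setminus X$ in $U_H(X)\subseteq P$, and this element must be $z$.

Fact (F4) will let us count traces by the sampling argument of Clarkson and Shor [6].

**The data structure.** Give every element of $[n]$ an independent random string of $h=\lceil\lg n\rceil$ bits. For $1\le l\le h$, each $l$-bit string names a *part* of level $l$, consisting of the elements whose strings begin with it. Parts may be empty. Each part of level less than $h$ has two *halves* on the next level.

We use the phases of Section 5. Their families $H$ and $G$ do not depend on the random bits. At the start of a phase we have a family tree for $H$. We also have, for every part $P$ and every $W\in H|P$, a *record* with the following contents:

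1. the sorted list $U_{H|P}(W)$;
2. for each $z$ in that list, a pointer to the record for $W+z$, and a bit mask showing where the other elements of the list occur in the list of $W+z$;
3. for each half $P'$ of $P$, a pointer to the record for $W\cap P'$, and masks showing where the elements of $U_{H|P}(W)\cap P'$ occur in the two lists.

The occurrences mentioned in item 2 exist because $H|P$ is closed under union. Those in item 3 exist by the definition of a trace. A table gives the position of any element in the list of any record. Hence a record whose list has length $d$ can be filled in with $O((1+d)^2)$ steps.

By (F2) and (F4), lists have length at most $\lg M$. The builder gives up if a list ever grows longer than $\lg B$, which cannot happen when $M\le B$. A subset of a list is therefore a mask of $O(\log n)$ bits. Using tables for chunks of about $\frac12\lg n$ bits, we can find an element of such a subset in constant time. We can likewise transfer a subset from one list to another, along a common sublist whose positions are given as in items 2 and 3.

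**Testing all candidates.** For $X\in G$ and a part $P$, let $V_P(X)$ be the list in the record for $(X+x)\cap P$. By (3) it contains $U_G(X)\cap P$, and it is disjoint from $X\cup Y\cup\{x\}$. Thus $U_G(X)\cap P$ is obtained from $V_P(X)$ by deleting the heads of the clauses that block $X$.

Write each clause as a tuple $(w;b_1,\ldots,b_k)$, padding a short body with copies of the head $w$. This does not affect blocking when $w\notin X$. For a tuple $\tau=(P_0,\ldots,P_k)$ of parts on one level, define
$$\beta_\tau(X)=\{\,w\in V_{P_0}(X):\text{some clause }(w;b_1,\ldots,b_k)\text{ has }b_j\in P_j\setminus X\text{ for all }j\,\}.$$

On level $h$ we compute this set by scanning all the clauses. On the other levels we use the identity
$$\beta_\tau(X)=V_{P_0}(X)\cap\bigcup_{\tau'}\beta_{\tau'}(X),\tag{4}$$
where $\tau'$ runs through the $2^{k+1}$ ways to replace each $P_j$ by one of its halves. The identity holds because $V_{P_0}(X)\cap P_0'\subseteq V_{P_0'}(X)$ for each half $P_0'$ of $P_0$. By item 3 it can be evaluated in constant time, apart from the recursive calls.

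Within a phase, $\beta_\tau(X)$ is determined by the $k+1$ records for $(X+x)\cap P_j$. We store each value in a table indexed by those records and the phase number, so that no value is computed twice.

Now we construct a family tree for $G$, depth first. We keep $X$ in a bit array, together with pointers to the two records of its twin on level 1. The $2^{k+1}$ values $\beta_\tau(X)$ on level 1 give us $U_G(X)$ as a pair of masks.

The elements that have been excluded on the way down from the root of $G$ form a subset of $U_G(X)$. We carry this subset along as another pair of masks, using item 2 whenever $X$ grows. The difference of the two sets gives the labels of the children. Apart from the evaluation of $\beta$, the cost is $O(1)$ per node.

Finally we attach the tree for $H$ to the root, as a new eldest child labeled $x$. The result is a family tree for $H\cup G$.

**Updating the records.** All old records remain correct for $H\cup G$. If $x\notin P$, no new ones are needed, since a set and its twin have the same trace. If $x\in P$, we need a new record for each $W\in G|P$, with list $U_{G|P}(W)+x$.

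By (F4) we obtain each new record exactly once if we create it when the search meets a set $X$ with $U_G(X)\subseteq P$. On level 1 this condition says that one of our two masks is zero. When it holds, we write out $U_G(X)$ and descend through the parts containing $x$ for as long as the condition persists. The cost is covered by the records created.

Each new record $W$ is cross-linked with its twin $W+x$, and its pointers are filled in after the search. Its pointer for $x$ leads to the twin. Its pointer to the half that lacks $x$ is the same as the twin's. Every other pointer is found by following the corresponding pointer of the twin and then a cross-link. The cross-links also supply the records of $A_{i-1}$ with which the next phase begins.

**The expected cost.** Let $E=F(A,Y)$ be the whole family. Lists never change after their creation, so (F4) shows that the total cost of all records is proportional to
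$$\sum_{X\in E}\bigl(1+|U_E(X)|\bigr)^2\cdot\#\{\text{parts }P: U_E(X)\subseteq P\}.$$
If $|U_E(X)|=d\ge2$, the expected number of such parts is at most $\sum_{l\ge1}2^{l(1-d)}\le2^{2-d}$, and $(1+d)^22^{2-d}\le9$. By (F3), at most $n+1$ sets have $d\le1$; and there are $O(n)$ parts. The records therefore cost $O(M+n^2)$ on the average.

Next consider the values of $\beta$ that are computed in one phase. Let $\bar\tau$ be the union of the parts in $\tau$. At most $\bigl|G|\bar\tau\bigr|$ values of $\beta_\tau$ are computed. By (F4), the total number is therefore at most
$$\sum_{X\in G}\#\{\tau: U_G(X)\subseteq\bar\tau\}.$$
If $U_G(X)$ has at least $k+2$ elements, the expected contribution of $X$ is at most
$$\sum_{l\ge1}2^{l(k+1)}\Bigl(\frac{k+1}{2^l}\Bigr)^{k+2}=(k+1)^{k+2}.$$
By (F3) there are only $O(n^{k+1})$ other sets $X$. Since there are $O(n^{k+1})$ tuples altogether, those sets contribute $O(n^{2k+2})$.

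Each value costs $O(1)$, except that a value on level $h$ costs $O(n^{k+1})$. But a tuple on level $h$ has at most $2^{|\bar\tau|}$ values, and the expectation of $2^{|\bar\tau|}$ is at most $(1+(k+1)/n)^n=O(1)$. So level $h$ costs $O(n^{2k+2})$ on the average.

There are at most $n$ phases, and their families $G$ are disjoint. The builder thus takes expected time $O(M+n^{2k+3})$, and the Pipe Lemma gives Theorem C(ii).

### 8. The pipe.

We must still prove the Pipe Lemma. Two coroutines will cooperate: a *producer*, which traverses a family tree as in Section 2, and a *consumer*, which changes the output array.

The producer starts out in the standard tree. A *branch* of that tree is a maximal path that always goes to the eldest child. Whenever the producer enters the top node of a branch from above, it makes an *attempt*: It runs the builder at that node, with fresh random bits if any are needed, for at most $8cB$ steps.

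If the attempt succeeds, the tree just built replaces the standard subtree. That tree is traversed without further attempts and is then discarded. If the attempt fails, the producer finds the children of each node on the branch by making $n$ feasibility tests. Either way the set of labels on a node's children is the same, so the rules of Section 2 apply. The space needed is polynomial.

**The cost of a subtree.** Let $v$ be a node at which an attempt is made, and let its family have $N_v$ members. Consider all attempts at or below $v$. Call an attempt *large* if its family has more than $B$ members, and *small* otherwise.

There are at most $N_v/B$ large attempts. To see this, follow the branch of a large attempt down to its last node with more than $B$ members. The eldest child has the largest family, so every child of that node has at most $B$ members. The nodes reached from different branches therefore have disjoint families.

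Let the small attempts take $8cBQ$ steps in all. At most $Q$ of them fail. A failed branch has at most $n^2$ other branches hanging from it, so there are at most $1+n^2(N_v/B+Q)$ attempts. The successful attempts have disjoint families, and the families of the small failures have total size at most $QB$. Hence
$$\lambda=\sum_{\text{small attempts}}\frac{M+p}{8B}\ \le\ \frac{N_v+QB+p+n^2p\,(N_v/B+Q)}{8B}\ \le\ \frac{N_v}{4B}+\frac Q4+\frac18.\tag{5}$$

For a deterministic builder we have $Q\le\lambda$.

For a randomized builder, each small attempt adds some amount $\theta\in[0,1]$ to $Q$. Given the past, the expectation of $\theta$ is at most that attempt's term $\mu$ in (5). Since $2^\theta\le1+\theta$, the conditional expectation of $2^\theta e^{-\mu}$ is at most 1. Thus $2^Qe^{-\lambda}$ has expectation at most 1, and Markov's inequality gives $Q\ln2\le\lambda+2n$ except with probability $e^{-2n}$. The standard tree has at most $2^n$ nodes. So with probability at least $1-2^{-n}$ this inequality holds at every attempted node $v$, as we assume henceforth.

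In both cases (5) implies that $Q\le N_v/B+5n$. Finding the children along a failed branch costs $O(np)=O(B)$ steps. Therefore the producer spends
$$O\bigl(c(N_v+nB)\bigr)$$
steps in the subtree of an attempted node $v$.

Any other node $v$ lies in a built tree or on a failed branch. In the first case its subtree is traversed in $O(N_v)$ steps. In the second case its subtree consists of part of that branch and at most $n^2$ attempted subtrees. So *every* subtree is traversed in $O(c(N_v+n^3B))$ steps.

**Smoothing the output.** An arbitrary stretch of the producer's work consists of $O(n^2)$ complete subtree traversals, together with work at the $O(n)$ ancestors of the nodes where the stretch begins and ends. The work at one node is $O(cB)$. Put $J=n^5B$. It follows that, for some $\gamma=O(c)$, every stretch that visits $t$ sets has at most $\gamma(t+J)$ steps.

Now we use a familiar buffering device (see Uno [13]). The producer puts its changes, at most two bit positions per set, into a queue of capacity $J+1$. During initialization it runs until the queue is full or the traversal is finished, which takes polynomial time. Thereafter the consumer repeatedly removes one entry, applies it to the output array, and resumes the producer for $\gamma$ steps. The producer returns early if it fills the queue or finishes.

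Suppose that $j$ such rounds have passed since the queue was last full, and that the producer has not finished. It has run for $\gamma j$ steps, so it has supplied at least $j-J$ entries. The queue therefore holds at least $(J+1)-j+(j-J)=1$ entry. Hence the consumer never waits, and the delay is $O(c)$.

In the exceptional event of probability at most $2^{-n}$, the consumer may have to wait, but the output is still correct. This completes the proof of the Pipe Lemma, and with it the proofs of Theorems A, B, and C.

### 9. Conclusions.

Constant delay turns out not to depend on the special structure of posets. It is attainable for every acyclic system of monotone upper bounds, and, with randomization, for every antimatroid defined by short clauses. For antimatroids known only through membership tests, the cost per set is $\Theta(\log n)$.

Several questions remain. Can the random bits of Section 7 be eliminated? Can acyclic clauses of unbounded width be handled with constant delay, instead of the logarithmic delay of Theorem C(i)? And how much memory is really needed? Procedure *grow* is quite practical when its tree fits in storage, but the polynomials in Sections 7 and 8 are large. It would be pleasant to replace the stored guides by a small number of coroutines that regenerate them on demand.
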